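# Las Vegas near neighbour search from the Kővári–Sós–Turán argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahle proved that $c$-approximate near neighbour search in Hamming space can be done with exponent $1/c+o(1)$ and no false negatives. We give a short, self-contained proof. Take a rectangular array of independent random colourings of the coordinates, and use one bit mask for each colour and each subarray of a fixed shape. One application of Jensen's inequality shows that these masks never miss a near point. The proof also improves the $o(1)$ term. A similar argument gives Ahle's theorem on set similarity.

## 1. Introduction

We are given a set $P\subseteq\{0,1\}^d$ of $n\ge3$ points, a radius $r>0$ and a factor $c>1$. For a query $q$, call $x\in P$ *near* if $\operatorname{dist}(x,q)\le r$ and *far* if $\operatorname{dist}(x,q)>cr$. A data structure is *Las Vegas* if, for every outcome of its random choices, it never returns a far point and it returns some point of $P$ whenever a near point exists.

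Query time is expected time, for any fixed $P$ and $q$. We use a word RAM with $\Theta(\log(nd))$-bit words and access to uniform random integers. The notation $\hat O$ hides powers of $\log\log n$.

### Previous results

Indyk and Motwani [7] obtained query time about $dn^{\rho}$ with $\rho=1/c$, allowing false negatives. This exponent is optimal for data-independent locality-sensitive hashing [11]. Building on [2, 6], Pagh [12] gave a simple Las Vegas structure, whose exponent is $(\ln 4)/c$ in general. He also noted that $O(dn^{1/c})$ bit masks suffice, by an existence argument that gives no efficient construction.

The main theorem of Ahle [1, Theorem 1] closes the gap. For $cr\le d/2$ it states query time $dn^\rho$ and space $dn+n^{1+\rho}$, where
$$\rho=1/c+\hat O\big((\log n)^{-1/4}\big).$$
Its proof combines five ingredients:

- an estimate for the intersection of two Hamming balls;
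- an inner code that is sampled and then verified exhaustively;
- splitters [10];
- a product code with its decoder;
- a one-sided dimension reduction, analysed by Poissonisation and a Chernoff bound.

Wei [13] extended the result to $\ell_p$ for $1\le p\le2$, with error term $\hat O((\log n)^{-1/5})$. He also obtained the data-dependent exponent $1/(2c^p-1)+o(1)$. His proof likewise uses a verified inner family, splitters, products and dimension reduction. These are the only two proofs I know.

### Results

**Theorem 1.** *For all $n,d,r,c$ as above, the following hold with*
$$\rho=\frac1c+O\Big(\frac{\log\log n}{(\log n)^{1/3}}\Big),$$
*and with absolute implied constants.*

*(a) There is a Las Vegas structure with expected time $O(dn^\rho)$ on every query and space $O(dn+\lceil r\rceil n^{1+\rho})$.*

*(b) There is a Las Vegas structure with expected time $O(dn^\rho)$ on every query that has a near point, and space $O(dn+n^{1+\rho})$.*

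*Both are built in time $O(dn^{1+\rho})$. Both statements also hold with $\rho=1/c+O(\sqrt{\log\log n/\log n})$.*

The main contribution is the proof, in Sections 2 and 3. It uses none of the five ingredients above, and its only tools are Jensen's inequality and linearity of expectation. The last sentence of the theorem needs a few more lines, given in Section 4. It answers Ahle's fourth open problem, which asks whether the term $(\log n)^{-1/4}$ can be improved.

Section 5 proves Ahle's second theorem, on set similarity. I do not reprove his refinement for large $r/d$ (his Corollary 1) or Wei's extensions.

**Why there are two parts.** Ahle's Definition 1 concerns only queries that have a near point, so (b) gives his theorem as printed. The real difficulty is to be fast also when there is no near point, and this is (a).

If $\log r=\hat O((\log n)^{3/4})$, the factor $r$ in (a) is absorbed by Ahle's error term, and (a) gives his printed bounds on all queries. For larger $r$ his construction pays this factor too. It stores $P$ once for each of the $cr/\operatorname{polylog}n$ maps in his Lemma 3, and his abstract states the space as $dn^{1+1/c+o(1)}$. So (a) gives everything that his proof of the theorem gives. I do not know whether the factor $r$ can be removed from (a) in general.

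**Credit.** Bit masks come from [7]. Enumerating unions of parts of a random partition comes from [2], and the covering formulation from [6, 12]. Lemma 1 is the counting argument of Kővári, Sós and Turán [9]. Counting collisions before testing a point, as in Lemma 3, appears in [5]. The new observation is that the Kővári–Sós–Turán argument is sharp enough to give the exponent $1/c$.

## 2. The masks

If $r<1$, use binary search in $P$. If $r\ge d$, return any point. Otherwise we may round $r$ down, so assume that $r$ is an integer with $1\le r\le d$.

A *mask* is a set $M\subseteq[d]$. Two points agree on $M$ exactly when $M$ is disjoint from the set $D$ of coordinates where they differ.

**Lemma 1.** *Let $1\le a\le b$ be integers and let $\alpha\ge0$. Suppose that a 0/1 matrix has $b$ rows and that at least a fraction $\alpha+a/b$ of its entries are ones. Then there are $a$ rows such that at least a fraction $\alpha^a$ of the columns have ones in all these rows.*

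*Proof.* Choose $a$ distinct rows uniformly at random. A column with $z$ ones has ones in all of them with probability
$$\binom za\Big/\binom ba\ \ge\ \Big(\frac{\max(z-a,0)}{b}\Big)^{a}.$$
The right side is convex and nondecreasing in $z$, and the average of $z$ over the columns is at least $\alpha b+a$. By Jensen's inequality, the expected fraction of such columns is at least $\alpha^a$. ∎

**Construction.** For an integer $t\ge1$, put
$$S=(t+3)r,\qquad k=\Big\lceil\frac{(t+3)\ln n}{ct^2}\Big\rceil,\qquad b=t^2(t+1)(t+2),\qquad g=\lfloor ke^t\rfloor .$$
For each cell $(i,j)\in[b]\times[g]$, choose an independent, uniformly random colouring $h_{ij}:[d]\to[S]$. For each colour $s\in[S]$, each set $A$ of $t^2$ rows and each set $B$ of $k$ columns, define the mask
$$M(s,A,B)=\bigcup_{(i,j)\in A\times B}h_{ij}^{-1}(s).$$
There are $L=\binom b{t^2}\binom gk$ masks of each colour.

**Lemma 2.** *Let $D\subseteq[d]$.*

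1. *If $|D|\le r$, then for every choice of the colourings, at least $r$ colours have a mask disjoint from $D$.*
2. *If $|D|\ge cr$, then each mask is disjoint from $D$ with probability at most $1/n$.*
3. *For $t=\lceil(\ln n)^{1/3}\rceil$ we have $L\le n^{1/c}\exp\big(O((\log n)^{2/3}\log\log n)\big)$.*

*Proof.* (1) For each colour $s$, let $X^s$ be the $b\times g$ matrix with a zero at $(i,j)$ if $s\in h_{ij}(D)$ and a one otherwise. We need an all-ones $t^2\times k$ submatrix of $X^s$.

Each cell is zero for at most $r$ colours. Hence the fractions of zeros in $X^1,\dots,X^S$ sum to at most $r$, and at most $(t+2)r$ of these fractions exceed $1/(t+2)$. This leaves at least $r$ colours for which the fraction of ones is at least
$$\frac{t+1}{t+2}=\frac t{t+1}+\frac{t^2}b .$$
For each such colour, Lemma 1 gives $t^2$ rows whose number of all-ones columns is at least
$$g\Big(\frac t{t+1}\Big)^{t^2}\ \ge\ ge^{-t}\ >\ k-1 .$$
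Let $A$ be these rows, and let $B$ consist of $k$ of these columns.

(2) The probability is $(1-1/S)^{t^2k|D|}\le\exp\big(-t^2kc/(t+3)\big)\le1/n$.

(3) We have $L\le b^{t^2}(eg/k)^k\le b^{t^2}e^{(t+1)k}$. Since $(t+1)(t+3)/t^2\le1+7/t$,
$$\ln L\ \le\ \frac{\ln n}c+\frac{7\ln n}t+t+1+t^2\ln b .$$
Substituting the value of $t$ gives the claim. ∎

The count in (3) explains why this works. Independent masks would already need about $e^{tk}\approx n^{1/c}$ trials for constant success probability. Taking all subarrays costs an extra factor $b^{t^2}e^k$ per colour. Its logarithm depends on the side lengths of a subarray rather than on its area, so the factor is $n^{o(1)}$.

## 3. The data structure

We keep one table per mask. A *hit* is an occurrence, in one table, of a data point that agrees with the query on that table's mask. To *test* a point is to check whether it is far.

By Lemma 2, testing hits until a non-far point appears is already a Las Vegas algorithm with exponent $1/c+o(1)$. The next lemma serves only to save a factor $r$ in its query time.

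**Lemma 3.** *Suppose that a list of hits can be read in constant time per hit, that it has at most $\Phi$ far hits in expectation, and that a test takes time $T$. For any integer $v\ge1$ there is a procedure with expected time $O((\Phi+v)(1+T/v))$ that never returns a far point, and always returns a point if some non-far point is hit at least $v$ times.*

*Proof.* Read the hits in order, keeping a counter for each data point. At each hit, toss a fresh coin with heads probability $1/v$. Test the point if the coin shows heads or if this is its $v$-th hit. Return the first tested point that is not far. Correctness is immediate.

Each non-far hit ends the procedure with probability at least $1/v$, so at most $v$ such hits are read in expectation. The number $H$ of hits read therefore satisfies $\mathbb EH\le\Phi+v$. The counters cause at most $H/v$ tests, and the coins cause $\mathbb EH/v$ tests in expectation. Resetting the counters afterwards takes time $O(H)$. ∎

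**Proof of Theorem 1(a).** Take $t=\lceil(\ln n)^{1/3}\rceil$. Store $P$ and the colourings. This takes $O(dn)$ words, because $bg=n^{o(1)}$. For each mask $M$, store an array of pointers to the points $x\in P$, sorted by the restriction $x|_M$. These tables take $SLn=(t+3)rLn$ words.

For each pair $(A,B)$, one pass over its $t^2k$ colourings lists its $S$ masks, which have total size at most $t^2kd$. Also $S\le(t+3)d$, and $t,k=O(\log n)$. So sorting all the tables takes time $dnL\operatorname{polylog}n$. Likewise, a query finds its interval of hits in every table by binary search in total time $dL\operatorname{polylog}n$.

By Lemma 2(1), a near point is always hit at least $r$ times. By Lemma 2(2), the expected number of far hits is at most $SL$. Apply Lemma 3 with $v=r$, $T=O(d)$ and $\Phi=(t+3)rL$. The answer is always correct, and this step takes expected time $O(dtL)$. Lemma 2(3) now gives the stated bounds, since the error term in $\rho$ absorbs polylogarithmic factors. ∎

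**Proof of Theorem 1(b).** Sample $\lceil(t+3)\ln n\rceil$ colours independently and uniformly, and keep only their tables. This is $L\operatorname{polylog}n$ tables. Test each hit until a non-far point appears. If none appears, scan all of $P$. The answer is always correct.

Each table has at most one far hit in expectation. If a near point exists, at least a fraction $1/(t+3)$ of all colours hit it, by Lemma 2(1). The scan then occurs with probability at most $1/n$, and adds $O(d)$ to the expected time. ∎

This completes the proof of Ahle's main theorem.

## 4. A smaller error term

For the last sentence of Theorem 1 we apply Lemma 1 twice, as in Erdős's extension [4] of the argument of [9]. Keep the formulas for $S$ and $k$, but put
$$b=t(t+1)(t+2),\qquad g=\lfloor ke^{t+1}\rfloor .$$
Use a $b\times b\times g$ array of colourings, with one mask for each colour and each $t\times t\times k$ subarray. A subarray still has $t^2k$ cells, so Lemma 2(2) is unchanged.

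For Lemma 2(1), we again have at least $r$ colours whose 0/1 array has a fraction of ones at least $\frac{t+1}{t+2}=\frac t{t+1}+\frac tb$. Apply Lemma 1 with the $b$ slices in the first direction as rows. It gives $t$ slices whose entrywise product, a $b\times g$ matrix, has a fraction of ones at least
$$\Big(\frac t{t+1}\Big)^t\ \ge\ \frac1e\ \ge\ \frac t{e(t+1)}+\frac tb .$$
The last step uses $t+2>e$. Applying Lemma 1 to this matrix gives $t$ rows with at least $ge^{-t-1}>k-1$ all-ones columns, as required.

Now $L\le b^{2t}e^{(t+2)k}$, so
$$\ln L\le\frac{\ln n}c+O\Big(\frac{\log n}t+t\log(t+1)\Big).$$
Take $t=\lceil\sqrt{\ln n/\ln\ln n}\,\rceil$. The error is then $O(\sqrt{\log n\log\log n})$, and the array has $n^{o(1)}$ cells. Section 3 applies with this value of $t$. ∎

## 5. Set similarity

Now the data points and queries are nonempty subsets of $[d]$, given as sorted lists, and
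$$\operatorname{sim}(x,q)=\frac{|x\cap q|}{\max(|x|,|q|)}.$$
Fix constants $0<s_2<s_1<1$. Call $x$ *near* if $\operatorname{sim}(x,q)\ge s_1$ and *far* if $\operatorname{sim}(x,q)\le s_2$. Put $\rho_0=\log s_1/\log s_2$.

Christiani and Pagh [3] obtained the exponent $\rho_0$ with false negatives. Ahle [1, Theorem 2] removed them, with error term $\hat O((\log n)^{-1/2})$, by a four-stage construction of Turán systems. We follow his use of Turán systems as filters, but replace the construction by Lemma 4 below.

**Theorem 2.** *The following hold with $\rho=\rho_0+O(\log\log n/\sqrt{\log n})$.*

*(a) There is a Las Vegas structure with expected time $O(|q|n^\rho)$ on every query and expected space $O(n^\rho\sum_{x\in P}|x|)$.*

*(b) There is one with expected time $O(dn^\rho)$ on every query that has a near set, and expected space $O(dn+n^{1+\rho})$.*

*Both are built in expected time $O(dn^{1+\rho})$.*

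Again (b) is the printed statement. Ahle's construction, like (a), pays a factor that depends on the set size, through the term $O(\log k)$ in his Lemma 5.

**Construction.** Given integers $v,t\ge1$, put $u=t^4$ and $N=u^t/t$. Give each element of $[d]\times[u]$ a random colour in $[v]$. Give each ordered $t$-tuple of such elements, repetitions allowed, a random label in $[N]$. All choices are uniform and independent.

For $z\subseteq[d]$, let $z_s$ be the set of elements of $z\times[u]$ with colour $s$. A *key* of $z$ is a set of $t$ distinct tuples that lie in a single $(z_s)^t$ and have the same label. Let $F(z)$ be the set of keys of $z$. Then $F(x)\cap F(q)=F(x\cap q)$.

**Lemma 4.** *If $|z|\ge v$, then always $|F(z)|\ge v$. For every $z$,*
$$\mathbb E|F(z)|\le vNe^t\big(|z|/v+t^{-2}\big)^{t^2}.$$

*Proof.* If $|z|\ge v$, convexity gives $\sum_s|z_s|^t\ge vu^t=vNt$. These tuples fall into $vN$ classes by colour and label. A class of size $y$ gives $\binom yt\ge y-(t-1)$ keys. Summing over the classes gives at least $vN\ge v$ keys.

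For the second claim, $Z=|z_s|$ is a sum of independent indicators with mean $\mu=u|z|/v$. Expand $Z^{j+1}$ as a sum of products of indicators. The last factor either repeats one of at most $j$ earlier factors or is independent of them. Thus $\mathbb EZ^{j+1}\le(j+\mu)\mathbb EZ^j$, and so
$$\mathbb EZ^j\le(\mu+j)^j.\tag{$*$}$$
Using $t!\,N^t\ge(tN/e)^t=u^{t^2}e^{-t}$, we obtain
$$\mathbb E|F(z)|=vN^{1-t}\,\mathbb E\binom{Z^t}t\le\frac{vN(\mu+t^2)^{t^2}}{t!\,N^t}\le vNe^t\big(|z|/v+t^{-2}\big)^{t^2}.\qquad∎$$

**Proof of Theorem 2(a).** Take $t=\lceil\sqrt{\ln n/\ln(1/s_2)}\,\rceil$. Then $s_2^{t^2}\le1/n$ and $s_1^{-t^2}\le n^{\rho_0}e^{O(t)}$.

For each *scale* $w=(1+1/t)^j$, $j=0,1,2,\dots$, use the construction with $v=\lceil s_1w/(1+1/t)\rceil$. Call a set $z$ *active* at this scale if $v\le|z|\le w$. Each set is active at $O(t)$ scales, and at those scales $v=\Theta(w)=\Theta(|z|)$.

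At each scale, store a pointer to each active data set under each of its keys. We use hash tables that hold the full keys, so lookups are exact. A query visits each scale at which it is active, looks up its keys, and applies Lemma 3 to the resulting hits, with threshold $v$ and $T=O(w)$.

*Correctness.* Let $x$ be near, and take the least scale $w\ge\max(|x|,|q|)$. Then $|x\cap q|\ge v$. So both sets are active, and they share at least $v$ keys by Lemma 4.

*Keys and far hits.* If $|z|\le\sigma w$ with $\sigma\in\{1,s_2\}$, Lemma 4 gives
$$\mathbb E|F(z)|\le v\,e^{O(t\log t)}(\sigma/s_1)^{t^2}.$$
Taking $\sigma=1$, an active set has at most $v\Lambda$ keys in expectation, where $\Lambda=n^{\rho_0}e^{O(t\log t)}$. If $x$ is far and both $x$ and $q$ are active, then $|x\cap q|\le s_2w$. Taking $\sigma=s_2$, they share at most $v\Lambda/n$ keys in expectation. So Lemma 3 applies with $\Phi=v\Lambda$ and takes expected time $O(v\Lambda)$.

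*Listing the keys.* Draw and store colours and labels only for the elements and monochromatic tuples that come from active data sets. A query ignores all others, since they cannot occur in a shared key. By $(*)$, an active set has at most $v(uw/v+t)^t=ve^{O(t\log t)}$ monochromatic tuples in expectation. List them, group them by colour and label, and output the $t$-subsets of each group.

Each active set thus costs $vn^{\rho_0}e^{O(t\log t)}$ in expected time and space. Summing over its $O(t)$ scales proves (a). ∎

**Proof of Theorem 2(b).** Store $P$ itself, but keep only the elements, tuples and keys of colour 1. By symmetry, this divides the expected table sizes and the expected number of far hits by $v$.

Consider a near pair at the scale chosen above. The number $|(x\cap q)_1|$ dominates a binomial variable with $uv$ trials and mean $u$. A binomial variable with integer mean is at least its mean with probability at least $1/2$ [8]. In that event the pair has at least $u^t=tN$ common tuples of colour 1. Some $t$ of these share a label and form a common key.

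Use $\lceil\log_2n\rceil$ independent copies. Test each hit until a non-far set appears, and scan $P$ if none does. The answer is always correct. If a near set exists, the scan occurs with probability at most $1/n$ and adds $O(d)$ to the expected time. ∎
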